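\documentclass[12pt, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defn}[theo]{Definition}

\numberwithin{equation}{section}

\newcommand{\Br}{{\rm Br}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\Z}{{\bf Z}}

\begin{document}

\title[Unramified Brauer groups of multinorm equations]{On unramified Brauer groups of multinorm equations: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem of Bayer-Fluckiger and Parimala on the unramified Brauer groups of the norm one torus of a product of cyclic extensions of prime degree $p$, and of its torsors. Character lattices and number fields are replaced by a computation with the units of a localized polynomial ring. The proof also provides generators, including in characteristic $p$.
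\end{abstract}

\subjclass[2010]{14F22, 12G05, 14G05}
\keywords{Unramified Brauer groups, norm tori, cyclic algebras}

\maketitle

\section{Introduction}

The purpose of this paper is to read some unramified Brauer groups directly from the equation of the variety. Let $k$ be a field of arbitrary characteristic and let $p$ be a prime number. Take distinct cyclic extensions $K_1,\dots,K_n$ of $k$ of degree $p$ inside a fixed separable closure, and write $N_i = {\rm N}_{K_i/k}(t_i)$ for the norm form of $K_i$, a polynomial in the $p$ coordinates of $t_i$. For $a \in k^\times$, let $X$ be the affine $k$-variety
$$(*) \qquad N_1 N_2 \cdots N_n = a.$$
For $a = 1$ this is the norm one torus $T$ of $K_1 \times \dots \times K_n$, and in general it is a torsor under $T$. Let $T^c$ and $X^c$ be smooth compactifications of $T$ and $X$. Let $G$ be the Galois group of the minimal splitting field of $T$, and let $C_p$ be the cyclic group of order $p$. The following result is due to Bayer-Fluckiger and Parimala (\cite{BP}, Introduction and Theorem 12.1).

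\medskip
\noindent
{\bf Theorem.} {\it The groups $\Br(T^c)/\Br(k)$ and $\Br(X^c)/{\rm Im}(\Br(k))$ are both

\smallskip
{\rm (a)} trivial, if $G \not\simeq C_p \times C_p$;

\smallskip
{\rm (b)} isomorphic to $(\Z/p\Z)^{n-2}$, if $G \simeq C_p \times C_p$.}

\medskip
The original proof is arithmetic. It passes from $X$ to $T$ by means of equivariant compactifications, and from $T$ to its character lattice by a theorem of Colliot-Th\'el\`ene and Sansuc \cite{CTS 87}. The lattice is then moved to a number field, using the theorems of Fr\"ohlich and Chebotarev and Poitou-Tate duality. There, the answer is supplied by the work of Bayer-Fluckiger, Lee and Parimala \cite{BLP} on the Hasse principle. Bayer-Fluckiger and Lee \cite{BL} extended the result to all \'etale algebras with a cyclic factor, again through number fields and \cite{BLP}; see also \cite{O}, Theorem 5.7. Over global fields, Macedo \cite{Ma} has another approach, based on class field theory and generalized representation groups.

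\medskip
The proof given here (see Theorem \ref{main}) needs none of these reductions. It treats all values of $a$ at once, and it only quotes the general facts on Brauer groups collected in \S \ref{alg}. Over $K = K_n$, the variety $X$ is an open subset of an affine space, so its units can be listed. The list shows that, up to constants, every unramified class is a sum of cyclic algebras $\sum_{i<n} r_i (N_i,K)$, and that such a sum is constant exactly when all the $r_i$ agree modulo $p$ (see \S \ref{norm}). If $G \simeq C_p \times C_p$, all these sums are unramified. Conversely, if a sum with $r_i \not\equiv r_j$ is unramified, one explicit valuation shows that $KK_i = KK_j$, and this forces $G \simeq C_p \times C_p$.

\medskip
Along the way we recover the generators found in \cite{BP}, Theorem 12.2, without the hypothesis ${\rm char}(k) \neq p$ made there and in \cite{BL}, Theorem 4.3.

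\medskip
We build on an observation of Colliot-Th\'el\`ene (\cite{CT}, Proposition 1.1): on a variety that becomes rational over a cyclic extension, unramified classes are cyclic up to constants. The verification that the algebras $(N_i,K)$ are unramified (Lemma \ref{bicyclic}) follows \cite{CT}, Theorem 4.1 and \cite{BP}, Theorem 12.2. The shape of the answer, namely tuples $(r_i)$ subject to some equalities $r_i = r_j$ and taken modulo the diagonal, appears in \cite{BL}, \S 3 and goes back to \cite{BLP}; compare \cite{VV}, Theorem 3.2 for normic bundles over a line. Our contribution is to obtain the upper bound, the relations and the vanishing from two elementary statements, Lemmas \ref{units} and \ref{pair}.

\section{Algebraic preliminaries}\label{alg}

For a scheme $Z$, we write $\Br(Z) = H^2_{\rm et}(Z,{\bf G}_m)$. The following facts hold in every characteristic.

\begin{theo}\label{standard}
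{\rm (a)} The Brauer group of a regular integral noetherian scheme injects into the Brauer group of its function field.

{\rm (b)} If $Z$ is a smooth, proper, $E$-rational variety over a field $E$, then $\Br(E) \to \Br(Z)$ is an isomorphism.
\end{theo}

\noindent
{\bf Proof.} See \cite{CTSk}, \S 3.5 for (a), and \S\S 6.1--6.2 for (b). \qed

\medskip
We regard the injections in (a) as inclusions. Let $K/k$ be a cyclic extension of degree $p$, and fix a generator $\sigma$ of $C = \Gal(K/k)$. For a commutative $k$-algebra $R$, put $R_K = R \otimes_k K$, and let $\Nm : R_K \to R$ be the norm. For $u \in R^\times$, let $(u,K) \in \Br(R)$ be the class of the cyclic Azumaya algebra
$$R_K \oplus R_K w \oplus \dots \oplus R_K w^{p-1}, \qquad w^p = u, \qquad wb = \sigma(b)w \quad (b \in R_K).$$
The next lemma is classical (cf. \cite{CHR}, \S 5).

\begin{lemma}\label{cyclic}
If $\Pic(R_K) = 0$, then $u \mapsto (u,K)$ gives an exact sequence
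$$0 \to R^\times/\Nm(R_K^\times) \to \Br(R) \to \Br(R_K)^C.$$
For $R = k$, the last map is surjective.
\end{lemma}

\noindent
{\bf Proof.} As $\Pic(R_K) = 0$, the Hochschild-Serre spectral sequence of $R_K/R$ yields the exact sequence
$$0 \to H^2(C,R_K^\times) \to \Br(R) \to \Br(R_K)^C \to H^3(C,R_K^\times),$$
in which the first map is given by crossed products. Since $C$ is cyclic, $H^2(C,R_K^\times) \simeq R^\times/\Nm(R_K^\times)$, and $H^3(C,K^\times) \simeq H^1(C,K^\times) = 0$ by Hilbert's Theorem 90. \qed

\section{Unramified cyclic algebras}\label{un}

We keep the extension $K/k$ of \S \ref{alg}. By a {\it valuation} of a field $F \supset k$ we mean a discrete valuation $v$, with value group $\Z$, that is trivial on $k$. Its residue field is denoted by $\kappa(v)$.

\begin{defn}
We say that $v$ is {\it inert in $K$} if there is no $k$-embedding of $K$ into $\kappa(v)$.
\end{defn}

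\begin{lemma}\label{inert}
Let $v$ be inert in $K$, with valuation ring $R$. Then $R_K$ is a discrete valuation ring with fraction field $F_K$, and $p$ divides $v(\Nm(g))$ for all $g \in F_K^\times$.
\end{lemma}

\noindent
{\bf Proof.} Let $\pi$ be a uniformizer of $R$. As $K/k$ is Galois of prime degree, $R_K/\pi R_K = \kappa(v) \otimes_k K$ is a field. Hence $R_K$ is a discrete valuation ring with uniformizer $\pi$. If $g$ is $\pi^m$ times a unit, then $v(\Nm(g)) = pm$. \qed

\medskip
The following criterion is also well known (cf. \cite{CTS 77}, Lemme 14). We include a proof, to make it clear that ${\rm char}(k) = p$ is allowed.

\begin{prop}\label{criterion}
Let $Y$ be a smooth, proper, geometrically integral $k$-variety with function field $F$, and let $f \in F^\times$. Then $(f,K) \in \Br(Y)$ if and only if $p$ divides $v(f)$ for every valuation $v$ of $F$ that is inert in $K$.
\end{prop}

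\noindent
{\bf Proof.} Suppose that $(f,K) \in \Br(Y)$, and let $v$ be inert in $K$, with ring $R$. By properness, $(f,K)$ lies in $\Br(R)$, and it vanishes in $\Br(R_K) \subset \Br(F_K)$. Lemma \ref{cyclic}, applied to $R$ and then to $F$, gives $f = u\,\Nm(g)$ with $u \in R^\times$ and $g \in F_K^\times$. By Lemma \ref{inert}, $p$ divides $v(f)$.

Conversely, assume the divisibility condition. A prime divisor of $Y$ either splits into $p$ conjugate divisors on $Y_K$, or defines a valuation inert in $K$; in the latter case its multiplicity in ${\rm div}(f)$ is divisible by $p$. So on $Y_K$ we can write
$${\rm div}(f) = D + \sigma D + \dots + \sigma^{p-1} D.$$
Semilocal rings have trivial Picard group, hence $Y$ is covered by affine open sets $V$ such that $D = {\rm div}(g_V)$ on $V_K$, for some $g_V \in F_K^\times$. In the cyclic $F$-algebra defining $(f,K)$ we have $(g_V^{-1}w)^p = f/\Nm(g_V)$, which is a unit on $V$. Thus $K[V]$ and $g_V^{-1}w$ generate a cyclic Azumaya algebra over $V$. On overlaps the $g_V$ differ by units, so these subalgebras agree. They glue to an Azumaya algebra on $Y$ of class $(f,K)$. \qed

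\section{Norm equations}\label{norm}

From now on $X$ is the variety $(*)$, $A = k[X]$ is its coordinate ring, and $K = K_n$. For $r = (r_1,\dots,r_{n-1}) \in \Z^{n-1}$, put
$$f_r = N_1^{r_1} \cdots N_{n-1}^{r_{n-1}} \in A^\times.$$
Let $\Delta \subset \Z^{n-1}$ be the subgroup of those $r$ whose entries are all congruent to each other modulo $p$.

\begin{lemma}\label{units}
{\rm (a)} The variety $X_K$ is $K$-rational, and $\Pic(A_K) = 0$.

{\rm (b)} Every unit of $A$ is of the form $c f_r$, with $c \in k^\times$ and $r \in \Z^{n-1}$.

{\rm (c)} We have $f_r \in k^\times \, \Nm(A_K^\times)$ if and only if $r \in \Delta$.
\end{lemma}

\noindent
{\bf Proof.} Over $K_i$, the form $N_i$ is a product of $p$ independent linear forms, permuted cyclically by $\Gal(K_i/k)$. In particular $N_n = x_1 \cdots x_p$ over $K$. For $i < n$, we have $K_i \neq K$, so $\Gal(KK_i/K)$ still permutes the factors of $N_i$ transitively, and $N_i$ is irreducible over $K$.

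Solving $(*)$ for $x_p$, we see that $A_K$ is obtained from the polynomial ring over $K$ in $x_1,\dots,x_{p-1}$ and the coordinates of $t_1,\dots,t_{n-1}$ by inverting the pairwise non-associate irreducible polynomials
$$N_1,\dots,N_{n-1},\ x_1,\dots,x_{p-1}.$$
This proves (a). It also shows that the units of $A_K$ are the elements
$$u = c \, f_s \, x_1^{e_1} \cdots x_{p-1}^{e_{p-1}}, \qquad c \in K^\times, \ s \in \Z^{n-1}, \ e_m \in \Z,$$
and that this expression is unique. Put $e = e_1 + \dots + e_{p-1}$. Since $\Nm(x_m) = N_n = a/(N_1 \cdots N_{n-1})$, we have
\begin{equation}\label{formula}
\Nm(u) = \Nm(c) \, a^e \prod_{i<n} N_i^{\,ps_i - e}.
\end{equation}
As $s$ and $e$ are arbitrary, this gives (c). If $u \in A^\times$, then $u^p = \Nm(u)$. No $x_m$ occurs in \eqref{formula}, so all the $e_m$ are zero. Then $c = u/f_s$ is fixed by $\sigma$, which gives (b). \qed

\medskip
We call a Brauer class {\it constant} if it comes from $\Br(k)$.

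\begin{prop}\label{presentation}
{\rm (a)} Every element of $\Br(X^c)$ is the sum of a constant class and a class $(f_r,K)$.

{\rm (b)} The class $(f_r,K) \in \Br(X)$ is constant if and only if $r \in \Delta$.
\end{prop}

\noindent
{\bf Proof.} By Lemma \ref{units} (a), we may apply Lemma \ref{cyclic} to $A$, and Theorem \ref{standard} gives $\Br(K) = \Br(X^c_K) \subset \Br(X_K)$.

(a) Let $\alpha \in \Br(X^c)$. Then $\alpha_K$ lies in $\Br(K)^C$, so it comes from $\Br(k)$ by Lemma \ref{cyclic}. Subtracting a constant class, we may suppose that $\alpha_K = 0$. By Lemma \ref{cyclic} for $A$, we then have $\alpha = (u,K)$ with $u \in A^\times$. By Lemma \ref{units} (b), $\alpha = (c,K) + (f_r,K)$ for some $c \in k^\times$ and some $r$.

(b) If $(f_r,K)$ is the image of $\gamma \in \Br(k)$, then $\gamma_K$ vanishes in $\Br(X_K)$, hence in $\Br(K)$, and so $\gamma = (c,K)$ with $c \in k^\times$. Therefore $(f_r,K)$ is constant if and only if $(c^{-1}f_r,K) = 0$ for some $c \in k^\times$. By Lemma \ref{cyclic} this means that $f_r \in k^\times \, \Nm(A_K^\times)$, and we conclude by Lemma \ref{units} (c). \qed

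\section{Products of cyclic extensions of degree $p$ - proof of the theorem}\label{proof}

Put $k' = K_1 \cdots K_n$. This is the minimal splitting field of $T$, because $T \times {\bf G}_m$ is isogenous to $\prod_i R_{K_i/k}({\bf G}_m)$. Thus $G = \Gal(k'/k)$. For $i \neq j$, the field $K_iK_j \simeq K_i \otimes_k K_j$ has Galois group $C_p \times C_p$ over $k$.

\begin{theo}\label{main}
{\rm (a)} If $G \not\simeq C_p \times C_p$, every class in $\Br(X^c)$ is constant.

{\rm (b)} If $G \simeq C_p \times C_p$, the group $\Br(X^c)/{\rm Im}(\Br(k))$ is a $\Z/p\Z$-vector space with basis
$$(N_1,K), \ \dots, \ (N_{n-2},K).$$
\end{theo}

Since $T$ is the case $a = 1$, this contains the theorem of the introduction. It remains to decide which classes $(f_r,K)$ are unramified, and this is done in two lemmas.

\begin{lemma}\label{bicyclic}
If $G \simeq C_p \times C_p$, then $(f_r,K) \in \Br(X^c)$ for all $r$.
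\end{lemma}

\noindent
{\bf Proof.} Let $v$ be a valuation of $k(X)$ that is inert in $K$. Any two of the fields $K_1,\dots,K_n$ generate $k'$, which contains $K$, so at most one of them embeds into $\kappa(v)$. By Lemma \ref{inert}, applied to the others, $p$ divides all but at most one of the integers $v(N_1),\dots,v(N_n)$. Their sum is $v(a) = 0$, so $p$ divides all of them, and hence divides $v(f_r)$. Now apply Proposition \ref{criterion}. \qed

\begin{lemma}\label{pair}
If $(f_r,K) \in \Br(X^c)$ and $r_i \not\equiv r_j \pmod p$, then $KK_i = KK_j$.
\end{lemma}

\noindent
{\bf Proof.} Over $E = K_iK_j$, choose coordinates in which $N_i = y_1 \cdots y_p$ and $N_j = z_1 \cdots z_p$. Solving $(*)$ for $z_1$, we see that $E(X)$ is the rational function field $E'(y_1)$, where $E'$ is the purely transcendental extension of $E$ generated by all the coordinates other than $y_1$ and $z_1$.

Let $v$ be the restriction to $k(X)$ of the $y_1$-adic valuation of $E'(y_1)$. Then $v(N_i) = 1$ and $v(N_l) = 0$ for $l \neq i,j$, so $v(N_j) = -1$ by $(*)$. Hence $v(f_r) = r_i - r_j$ is prime to $p$. By Proposition \ref{criterion}, $v$ is not inert in $K$; that is, $K$ embeds into $\kappa(v) \subset E'$. As $E$ is algebraically closed in $E'$, we get $K \subset E$. Thus $KK_i$ and $KK_j$ are contained in $E$, and all three fields have degree $p^2$ over $k$. \qed

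\medskip
\noindent
{\bf Proof of Theorem \ref{main}.} (a) Suppose that $\Br(X^c)$ contains a non-constant class. By Proposition \ref{presentation}, it contains a class $(f_r,K)$ with $r_i \not\equiv r_j \pmod p$ for some $i,j < n$. By Lemma \ref{pair}, $KK_i = KK_j$. For every $l < n$, the integer $r_l$ is incongruent to at least one of $r_i$ and $r_j$, so the same lemma gives $KK_l = KK_i$. Therefore $k' = KK_i$, and $G \simeq C_p \times C_p$.

(b) By Lemma \ref{bicyclic} and Proposition \ref{presentation}, the map $r \mapsto (f_r,K)$ induces an isomorphism
$$\Z^{n-1}/\Delta \simeq \Br(X^c)/{\rm Im}(\Br(k)).$$
The left hand side is $(\Z/p\Z)^{n-1}$ modulo the diagonal, and the first $n-2$ coordinate vectors form a basis of it. \qed

\begin{remark}
As in \cite{BP}, Theorem 12.1, the fields $K_i$ are assumed to be distinct. This is no loss of generality. If $K_i = K_j$ with $i \neq j$, the substitution $t_i \mapsto t_it_j$ identifies $X$ with the product of the rational variety $R_{K_j/k}({\bf G}_m)$ and the variety obtained by omitting $N_j$ from $(*)$. The Brauer group of smooth proper varieties is a stable birational invariant (\cite{CTSk}, \S 6.2). Hence the theorem holds for arbitrary families, with $n$ the number of distinct fields.
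\end{remark}

\end{document}
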